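\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\wgt}{\operatorname{wgt}}

\title{A Short Proof of Tokuyama's Identity\\ for Factorial Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and King showed that a factorial Schur $P$- or $Q$-function of full length, defined as a sum over primed shifted tableaux, is a product of linear factors and a factorial Schur function. We give a short, self-contained proof by induction on the number of variables. When the two largest letters are deleted from a tableau, the unprimed one reproduces the branching rule for factorial Schur functions and the primed one supplies the linear factors.
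\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1988 Tokuyama~\cite{Tok} evaluated a generating function of strict Gelfand--Tsetlin patterns as $\prod_{i<j}(x_i+tx_j)\,s_\mu(\bx)$, where $s_\mu$ is a Schur function. The formula has since been extended in two directions. Hamel and King~\cite{HK07} replaced the $tx_j$ by independent variables $y_j$ and gave a bijective proof; Brubaker, Bump and Friedberg~\cite{BBF} later reached this extension through the Yang--Baxter equation. Bump, McNamara and Nakasuji~\cite{BMN} kept the single parameter $t$, but replaced $s_\mu(\bx)$ by the factorial Schur function $s_\mu(\bx|\ba)$ of Goulden and Greene~\cite{GG} and Macdonald~\cite{Mac92}.

Both extensions are contained in the main theorem of Hamel and King~\cite{HK15}. For the $Q$-function it reads
\begin{equation}\label{eq:intro}
 Q_{\mu+\delta}(\bx;\by|\ba)=\prod_{1\le i\le j\le n}(x_i+y_j)\ s_\mu(\bx|\ba),
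 \qquad \delta=(n,n-1,\ldots,1),
\end{equation}
where $Q_{\mu+\delta}$ is a sum over primed shifted tableaux and $s_\mu$ is a sum over semistandard tableaux.

The proof in~\cite{HK15} turns each of these sums into a determinant by means of non-intersecting lattice paths. It then passes from one determinant to the other by $n-1$ rounds of row operations, which rest on a long technical lemma. In the later treatments~\cite{HK16,FK}, which also cover other classical groups, the matrix entries are handled by generating functions, but the two lattice path models and the flagged determinants remain. A second approach uses the six-vertex model. In~\cite{BMN} the Yang--Baxter equation is followed by a divisibility argument, a degree count and an evaluation at $t=-1$, and a further argument leads to semistandard tableaux. Determinant formulae for more general free-fermionic weights were obtained by Motegi~\cite{Mot}, using the Izergin--Korepin method, and by Aggarwal, Borodin, Petrov and Wheeler~\cite{ABPW}, using the algebraic Bethe ansatz.

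The proof given here needs no lattice paths, Jacobi--Trudi identity or Yang--Baxter equation. It starts from the fact that the shifted diagram of $\mu+\delta$ is a staircase with the ordinary diagram of $\mu$ attached on its right. The off-diagonal entries $n$ of a primed shifted tableau lie in this copy of $\mu$, and there they have exactly the positions and weights of the entries $n$ of a semistandard tableau. The sum over the positions of the entries $n'$ is then the expansion of a determinant by linearity in its columns.

The plan of combining a branching rule with a Pieri rule is Tokuyama's own~\cite{Tok}, for the case $\ba=\mathbf{0}$, $\by=t\bx$, and his is the earlier argument closest to ours. Our contribution is to observe that, once $n$ and $n'$ are deleted separately, the factorial weights fit these two rules term by term, so that the general theorem is no harder than the classical one. The only outside fact involved is Macdonald's alternant formula~\cite{Mac92}, and we include its short proof.

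Section~\ref{sec:tab} fixes the notation for tableaux. In Section~\ref{sec:main} we state the theorem and deduce it from three lemmas, whose proofs occupy Section~\ref{sec:lemmas}. Section~\ref{sec:cor} records two special cases.

\section{Tableaux and primed tableaux}
\label{sec:tab}

Throughout, $\mu=(\mu_1,\ldots,\mu_n)$ is a partition, with zero parts allowed, and $\delta=(n,\ldots,1)$. Boxes are labelled $(i,j)$ by row and column, as in a matrix. The Young diagram of $\mu$ and the shifted diagram of $\lambda=\mu+\delta$ are
\[
 F^\mu=\{(i,j): 1\le i\le n,\ 1\le j\le\mu_i\},\qquad
 SF^{\lambda}=\{(i,j): 1\le i\le n,\ i\le j\le n+\mu_i\}.
\]
Thus the first $n$ columns of $SF^\lambda$ form a staircase, and the others form a copy of $F^\mu$.

Let $\mathcal{T}^\mu$ be the set of semistandard tableaux of shape $\mu$. These are the fillings of $F^\mu$ by the letters $1,\ldots,n$ with weakly increasing rows and strictly increasing columns.

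Let $\mathcal{Q}^\lambda$ be the set of primed shifted tableaux of shape $\lambda$. These are the fillings $P=(p_{ij})$ of $SF^\lambda$ by the letters $1'<1<2'<2<\cdots<n'<n$ in which
\begin{itemize}
\item[P1] every row and every column is weakly increasing;
\item[P2] no primed letter is repeated within a row;
\item[P3] no unprimed letter is repeated within a column.
\end{itemize}
Those whose diagonal entries $p_{ii}$ are all unprimed form the subset $\mathcal{P}^\lambda$.

For instance, with $n=3$ and $\mu=(3,2,1)$,
\begin{equation}\label{eq:example}
 T=\begin{array}{ccc}1&2&\mathbf{3}\\ 2&\mathbf{3}\\ \mathbf{3}\end{array}
 \ \in\mathcal{T}^{(3,2,1)},
 \qquad\quad
 P=\begin{array}{ccc|ccc}
 1&1&2'&2&2&\mathbf{3}\\
  &2&2&3'&\mathbf{3}\\
  & &3&\mathbf{3}
 \end{array}\ \in\mathcal{P}^{(6,4,2)},
\end{equation}
where the vertical line separates the staircase from the copy of $F^\mu$.

\section{Main Result}
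\label{sec:main}

Take indeterminates $\bx=(x_1,\ldots,x_n)$, $\by=(y_1,\ldots,y_n)$ and $\ba=(a_1,a_2,\ldots)$, and put $a_0=0$. The weight $\wgt$ of a tableau is the product of the weights of its entries, an entry in box $(i,j)$ being weighted as follows:
\[
\begin{array}{|l|c|l|}
\hline
\text{tableau}&\text{entry}&\text{weight}\\ \hline
\text{semistandard}&k&x_k+a_{k+j-i}\\ \hline
\text{primed shifted}&k&x_k+a_{j-i}\\
 &k'&y_k-a_{j-i}\\ \hline
\end{array}
\]
The factorial Schur function and the factorial $P$- and $Q$-functions of~\cite{HK15} are
\begin{gather*}
 s_\mu(\bx|\ba)=\sum_{T\in\mathcal{T}^\mu}\wgt(T),\\
 P_\lambda(\bx;\by|\ba)=\sum_{P\in\mathcal{P}^\lambda}\wgt(P),\qquad
 Q_\lambda(\bx;\by|\ba)=\sum_{P\in\mathcal{Q}^\lambda}\wgt(P).
\end{gather*}

\begin{Theorem}[Hamel and King~\cite{HK15}]\label{thm:main}
For every partition $\mu$ with at most $n$ non-zero parts,
\begin{align}
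 P_{\mu+\delta}(\bx;\by|\ba)&=\prod_{1\le i\le n}x_i\prod_{1\le i<j\le n}(x_i+y_j)\ s_\mu(\bx|\ba),\label{eq:P}\\
 Q_{\mu+\delta}(\bx;\by|\ba)&=\prod_{1\le i\le j\le n}(x_i+y_j)\ s_\mu(\bx|\ba).\label{eq:Q}
\end{align}
\end{Theorem}

We treat the two identities together. Let $R$ stand for $P$ or $Q$, and put $d_k=x_k$ or $d_k=x_k+y_k$ accordingly. (For $Q$, the proof involves $a_0$ only through $(x_k+a_0)+(y_k-a_0)=d_k$, so it applies to any value of $a_0$.) A hat refers to the corresponding object for $n-1$, so that $\hx=(x_1,\ldots,x_{n-1})$, $\hy=(y_1,\ldots,y_{n-1})$ and $\hat\delta=(n-1,\ldots,1)$.

For $n\ge2$ and partitions $\nu=(\nu_1,\ldots,\nu_{n-1})$ and $\kappa=(\kappa_1,\ldots,\kappa_{n-1})$, write
\begin{align*}
 \nu\prec\mu&\quad\text{if }\ \mu_i\ge\nu_i\ge\mu_{i+1}\ \text{ for all } i<n,\\
 \kappa\rhd\nu&\quad\text{if }\ \kappa_i-\nu_i\in\{0,1\}\ \text{ for all } i<n,
\end{align*}
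and in these two situations put, respectively,
\[
 w_{\mu\nu}=\prod_{(i,j)\in F^\mu\setminus F^\nu}(x_n+a_{n+j-i}),
 \qquad
 v_{\kappa\nu}=\prod_{i<n:\ \kappa_i=\nu_i}(y_n-a_{n+\nu_i-i}).
\]
The entries $n$ of a tableau in $\mathcal{T}^\mu$ fill a horizontal strip $F^\mu\setminus F^\nu$ with $\nu\prec\mu$, and the other entries form an arbitrary semistandard tableau of shape $\nu$ in $1,\ldots,n-1$. This gives the usual branching rule
\begin{equation}\label{eq:branch}
 s_\mu(\bx|\ba)=\sum_{\nu\prec\mu}w_{\mu\nu}\,s_\nu(\hx|\ba).
\end{equation}
The first lemma says that the same coefficients $w_{\mu\nu}$ govern primed shifted tableaux.

\begin{Lemma}\label{lem:delete}
For $n\ge2$,
\[
 R_{\mu+\delta}(\bx;\by|\ba)=d_n\sum_{\nu\prec\mu}w_{\mu\nu}\sum_{\kappa\rhd\nu}v_{\kappa\nu}\,R_{\kappa+\hat\delta}(\hx;\hy|\ba).
\]
\end{Lemma}

The second is Macdonald's alternant formula~\cite{Mac92}. Write $(z|\ba)^k=(z+a_1)\cdots(z+a_k)$, with $(z|\ba)^0=1$, and
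\[
 A_\mu(\bx)=\det_{1\le i,j\le n}\big((x_i|\ba)^{\mu_j+n-j}\big).
\]

\begin{Lemma}\label{lem:alt}
For $n\ge1$ we have $A_\mu(\bx)=\prod_{1\le i<j\le n}(x_i-x_j)\ s_\mu(\bx|\ba)$.
\end{Lemma}

Its only use is to prove the third, a Pieri rule which evaluates the inner sum in Lemma~\ref{lem:delete}.

\begin{Lemma}\label{lem:pieri}
For $n\ge2$ and every partition $\nu=(\nu_1,\ldots,\nu_{n-1})$,
\[
 \sum_{\kappa\rhd\nu}v_{\kappa\nu}\,s_\kappa(\hx|\ba)=\prod_{i<n}(x_i+y_n)\ s_\nu(\hx|\ba).
\]
\end{Lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Put $D_n=\prod_{i\le n}d_i\prod_{i<j\le n}(x_i+y_j)$. We show by induction on $n$ that $R_{\mu+\delta}=D_n\,s_\mu$. For $n=1$ every off-diagonal entry is $1$, and both sides equal $d_1(x_1|\ba)^{\mu_1}$. For $n\ge2$, apply in turn Lemma~\ref{lem:delete} with the induction hypothesis, Lemma~\ref{lem:pieri}, and~\eqref{eq:branch}:
\begin{align*}
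 R_{\mu+\delta}(\bx;\by|\ba)
 &=d_nD_{n-1}\sum_{\nu\prec\mu}w_{\mu\nu}\sum_{\kappa\rhd\nu}v_{\kappa\nu}\,s_\kappa(\hx|\ba)\\
 &=d_nD_{n-1}\prod_{i<n}(x_i+y_n)\sum_{\nu\prec\mu}w_{\mu\nu}\,s_\nu(\hx|\ba)
 \ =\ D_n\,s_\mu(\bx|\ba).
\end{align*}
\qed

\section{Proofs of Lemmas~\ref{lem:delete}, \ref{lem:alt} and~\ref{lem:pieri}}
\label{sec:lemmas}

The first proof is a direct reading of the definitions. The other two are the classical arguments for the branching rule~\cite{Weyl} and for multiplying an alternant by elementary symmetric functions~\cite[Chapter~I]{Mac95}, with factorial powers in place of ordinary ones.
\bigskip

\noindent\textbf{Proof of Lemma~\ref{lem:delete}:}
Let $P\in\mathcal{Q}^{\mu+\delta}$. We have $p_{ii}\le p_{i,i+1}\le p_{i+1,i+1}$ for $i<n$. The outer two entries cannot both lie in $\{k',k\}$, since the middle one would then violate P2 if it were $k'$ and P3 if it were $k$. Hence $p_{ii}\in\{i',i\}$ for all $i$. In particular the rest of row $n$ consists of entries $n$, and by P1 and P3 no $n$ occurs in the staircase outside the box $(n,n)$.

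First delete the box $(n,n)$ and every box containing $n$. Row $n$ disappears, and each row $i<n$ now ends in a column $n+\nu_i$ with $0\le\nu_i\le\mu_i$. An entry $n$ has no box below it, so $\nu_i\ge\mu_{i+1}$, that is, $\nu\prec\mu$. The deleted off-diagonal boxes are the $(i,n+j)$ with $(i,j)\in F^\mu\setminus F^\nu$, and the product of their weights is $w_{\mu\nu}$.

Next delete the remaining entries $n'$. By P1 and P2, the only box of row $i$ that can hold one is the last, $(i,n+\nu_i)$, where its weight is $y_n-a_{n+\nu_i-i}$. Put $\kappa_i=\nu_i$ if this box is deleted and $\kappa_i=\nu_i+1$ if not. The product of the deleted weights is $v_{\kappa\nu}$, and row $i$ now ends in column $n-1+\kappa_i$. Since columns weakly increase, $\kappa$ is a partition. So $\kappa\rhd\nu$, and what is left is a primed shifted tableau $\hat P$ of shape $\kappa+\hat\delta$ in the letters $1',\ldots,n-1$.

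Conversely, choose any $\nu\prec\mu$, any $\kappa\rhd\nu$, any such $\hat P$, and either value of $p_{nn}\in\{n',n\}$, and restore the deleted boxes. The entries less than $n'$ fill a shifted diagram, and so do the entries less than $n$; this gives P1. No row receives two entries $n'$ and, as $\nu\prec\mu$, no column receives two entries $n$; this gives P2 and P3. Thus $P\mapsto(p_{nn},\nu,\kappa,\hat P)$ is a bijection, and
\[
 \wgt(P)=\wgt(p_{nn})\,w_{\mu\nu}\,v_{\kappa\nu}\,\wgt(\hat P).
\]
Finally, $P$ has an unprimed diagonal exactly when $\hat P$ does and $p_{nn}=n$. Summing over all $P$, or over those with unprimed diagonal, gives the two cases of the lemma.
\qed

For the tableau $P$ in~\eqref{eq:example} we find $\nu=(2,1)$, $\kappa=(3,1)$, $v_{\kappa\nu}=y_3-a_2$ and $w_{\mu\nu}=(x_3+a_5)(x_3+a_3)(x_3+a_1)$. The last product is the weight of the bold entries both in $P$ and in $T$.
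\bigskip

\noindent\textbf{Proof of Lemma~\ref{lem:alt}:}
For $n=1$ both sides are $(x_1|\ba)^{\mu_1}$, so let $n\ge2$. Divide each column of $A_\mu(\bx)$ by its last entry, and then subtract column $j+1$ from column $j$ for $j=1,\ldots,n-1$ in this order. The last row becomes $(0,\ldots,0,1)$. Since
\[
 \frac{(x_i|\ba)^{k+1}}{(x_n|\ba)^{k+1}}-\frac{(x_i|\ba)^{k}}{(x_n|\ba)^{k}}
 =(x_i-x_n)\,\frac{(x_i|\ba)^{k}}{(x_n|\ba)^{k+1}},
\]
the $(i,j)$ entry for $i,j<n$ is the telescoping sum
\[
 (x_i-x_n)\sum_{\nu_j=\mu_{j+1}}^{\mu_j}\frac{(x_i|\ba)^{\nu_j+n-1-j}}{(x_n|\ba)^{\nu_j+n-j}}.
\]
Expand by linearity in the columns. Row by row, the definition of $w_{\mu\nu}$ reads
\[
 w_{\mu\nu}=\prod_{j=1}^n\frac{(x_n|\ba)^{\mu_j+n-j}}{(x_n|\ba)^{\nu_j+n-j}},\qquad\text{where }\nu_n=0,
\]
so we obtain
\[
 A_\mu(\bx)=\prod_{i<n}(x_i-x_n)\sum_{\nu\prec\mu}w_{\mu\nu}\,A_\nu(\hx).
\]
The lemma follows from~\eqref{eq:branch} by induction on $n$.
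\qed

\noindent\textbf{Proof of Lemma~\ref{lem:pieri}:}
Multiply row $i$ of $A_\nu(\hx)$ by $x_i+y_n$, for each $i<n$. The $(i,j)$ entry becomes
\[
 (x_i+y_n)(x_i|\ba)^{\nu_j+n-1-j}
 =(x_i|\ba)^{\nu_j+n-j}+(y_n-a_{n+\nu_j-j})\,(x_i|\ba)^{\nu_j+n-1-j}.
\]
Linearity in the columns now expresses $\prod_{i<n}(x_i+y_n)\,A_\nu(\hx)$ as the sum of $v_{\kappa\nu}A_\kappa(\hx)$ over all sequences $\kappa$ with $\kappa_j-\nu_j\in\{0,1\}$. If such a sequence is not a partition, then $\kappa_{j+1}=\kappa_j+1$ for some $j$, and $A_\kappa(\hx)$ vanishes because its columns $j$ and $j+1$ coincide. Divide by $\prod_{i<j<n}(x_i-x_j)$ and apply Lemma~\ref{lem:alt}.
\qed

\section{Corollaries}
\label{sec:cor}

The proof of Theorem~\ref{thm:main} is now complete. Its translations to alternating sign matrices and square ice, which yield the theorem of~\cite{BMN}, can be found in~\cite{HK15}. We record two known special cases. The first is~\eqref{eq:Q} at $\by=\bx$, an identity credited in~\cite{HK15} to Ikeda \emph{et al.}~\cite{IMN}.

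\begin{Corollary}
$\displaystyle Q_{\mu+\delta}(\bx;\bx|\ba)=\prod_{i=1}^n 2x_i\prod_{1\le i<j\le n}(x_i+x_j)\ s_\mu(\bx|\ba)$.
\end{Corollary}

The second is Tokuyama's formula. A strict Gelfand--Tsetlin pattern $G$ is an array of integers $m_{ki}$, $1\le i\le k\le n$, whose rows $(m_{k1},\ldots,m_{kk})$ are strictly decreasing and satisfy $m_{ki}\ge m_{k-1,i}\ge m_{k,i+1}$. Let $r(G)$ count the pairs $i<k$ with $m_{k-1,i}=m_{k,i+1}$, and let $b(G)$ count those for which both inequalities are strict. Let $\sigma_k$ be the sum of row $k$, with $\sigma_0=0$.

\begin{Corollary}[Tokuyama~\cite{Tok}]
Summing over the strict patterns with $m_{ni}=\mu_i+n-i$ for all $i$, we have
\[
 \sum_G t^{r(G)}(1+t)^{b(G)}\prod_{k=1}^n x_k^{\sigma_k-\sigma_{k-1}}
 =\prod_{1\le i<j\le n}(x_i+tx_j)\ s_\mu(\bx).
\]
\end{Corollary}

\noindent\textbf{Proof:}
Put $\ba=\mathbf{0}$ and $\by=t\bx$ in the $P$ case of Lemma~\ref{lem:delete}. Fix $\kappa$, set $m_{n-1,i}=\kappa_i+n-1-i$, and sum over $\nu$. The $\nu_i$ range independently over $\{\kappa_i-1,\kappa_i\}\cap[\mu_{i+1},\mu_i]$, and this set is non-empty exactly when $m_{ni}\ge m_{n-1,i}\ge m_{n,i+1}$. The value $\nu_i=\kappa_i$ contributes a factor $t$ and is available unless $m_{n-1,i}=m_{ni}$. The value $\nu_i=\kappa_i-1$ contributes a factor $1$ and is available unless $m_{n-1,i}=m_{n,i+1}$. The exponent of $x_n$ is the number of deleted boxes, namely $\sigma_n-\sigma_{n-1}+1$. By induction on $n$, the sum over $G$ is therefore $P_{\mu+\delta}(\bx;t\bx|\mathbf{0})/(x_1\cdots x_n)$, and~\eqref{eq:P} applies.
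\qed

\end{document}
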